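# Topological stability of expansive actions by a closed graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chung and Lee proved that an expansive action of a finitely generated group on a compact metric space is topologically stable if it has the pseudo-orbit tracing property. We give a short proof of their full statement, including the uniqueness and injectivity clauses. The proof shows that one explicit closed invariant set is the graph of a map. It uses the expansiveness of the given action once and does not need the uniform expansivity lemma. The same argument applies to monoid actions on compact Hausdorff spaces.

## 1. The theorem

Let $(X,d)$ be a compact metric space and $G$ a group with a finite generating set $A$. Actions of $G$ on $X$ are by homeomorphisms. For two actions $T,S$ put
$$d_A(T,S)=\sup_{x\in X,\ a\in A}d(T_ax,S_ax).$$
We use the definitions of [CL].

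- $T$ is *expansive*, with *expansive constant* $\eta>0$, if $d(T_gy,T_gz)\le\eta$ for all $g\in G$ implies $y=z$.
- A family $(x_g)_{g\in G}$ in $X$ is a *$\delta$-pseudo-orbit* of $T$ if $d(T_ax_g,x_{ag})<\delta$ for all $a\in A$ and $g\in G$. It is *$\rho$-traced* by $y$ if $d(x_g,T_gy)<\rho$ for all $g\in G$.
- $T$ has the *pseudo-orbit tracing property* (POTP) if for every $\rho>0$ there is $\delta>0$ such that every $\delta$-pseudo-orbit is $\rho$-traced by some point.
- $T$ is *topologically stable* if for every $\varepsilon>0$ there is $\delta>0$ such that every action $S$ with $d_A(T,S)<\delta$ admits a continuous map $f:X\to X$ with
$$T_gf=fS_g\ \text{ for all } g\in G,\qquad d(x,f(x))\le\varepsilon\ \text{ for all } x\in X.\tag{1}$$

As in [CL], "POTP" carries no reference to $A$, because the property does not depend on the generating set (see [OT]). For completeness, this standard fact about the definition is proved in the appendix.

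**Theorem 1** (Chung–Lee [CL, Theorem 2.8]). *Let $T$ be an action with expansive constant $\eta$ and with POTP. For every finite generating set $A$ and every $0<\varepsilon<\eta$ there is $\delta>0$ such that the following holds for each action $S$ with $d_A(T,S)<\delta$.*

*There is exactly one map $f:X\to X$ satisfying (1), and it is continuous. If $S$ has an expansive constant $\eta_S\ge2\varepsilon$, then $f$ is injective.*

*In particular, $T$ is topologically stable.*

## 2. Earlier proofs and what is new

Walters [W, Theorems 4 and 5] treated $G=\mathbb Z$, and Chung and Lee extended his results to finitely generated groups. Meyerovitch [M, Theorem 2.4] stated the theorem for countable groups, with a sketch in which continuity is asserted without proof. Ceccherini-Silberstein, Coornaert and Phung [CCP, Theorems 1.1 and 3.4] proved topological stability for monoid actions on compact Hausdorff spaces.

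The complete proofs in these papers follow Walters's scheme:

1. Prove that tracing points are unique, and let $f(x)$ be the point tracing the $S$-orbit of $x$.
2. Apply this uniqueness again to get equivariance.
3. Prove *uniform expansivity*: for each $\alpha>0$ there is a finite $F\subset G$ such that $\max_{g\in F}d(T_gy,T_gz)\le\eta$ implies $d(y,z)<\alpha$. This is [W, Lemma 2], [CL, Lemma 2.10] and [CCP, Proposition 2.7].
4. Deduce the continuity of $f$ from step 3, the uniform continuity of the maps $S_g$ for $g\in F$, and a three-term estimate.
5. Where uniqueness of $f$ is claimed, apply expansiveness once more.

Recent variants, such as the measurable version in [LLM], still use steps 3 and 4.

The proof below works with the graph of $f$, which can be written down before $f$ is known to exist. This set is visibly closed and invariant. A single estimate shows that it is a graph, and steps 2–5 then need no further estimate or appeal to expansiveness. The proof also covers the whole stated range $\varepsilon<\eta$. The argument written in [CL] assumes $\varepsilon<\eta/3$, which is a restriction for the uniqueness clause.

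The map $f$ is Walters's map. The idea of considering the set of all points that trace a perturbed orbit appears in the set-valued stability theory of Lee and Morales [LM]. The closed graph criterion is textbook topology, and taking limits of tracing points is a familiar device in hyperbolic dynamics, for instance in Bowen's construction of Markov partitions [B]. I claim none of these ingredients as new. The contribution is the reduction of all of Theorem 1 to the one claim below, which I have not seen in the literature.

## 3. Proof of Theorem 1

Put $\rho=\min\{\varepsilon,\eta-\varepsilon\}>0$, and let $\delta$ correspond to $\rho$ in the definition of POTP. Given $S$ with $d_A(T,S)<\delta$, define
$$R=\{(x,y)\in X\times X:\ d(S_gx,T_gy)\le\varepsilon\ \text{ for all } g\in G\}.$$
This set is an intersection of closed sets, so it is compact. Each $S_h\times T_h$ maps $R$ into itself, as one sees by replacing $g$ with $gh$.

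**Claim.** *$R$ is the graph of a map $f:X\to X$.*

Fix $x\in X$. The family $(S_gx)_g$ is a $\delta$-pseudo-orbit of $T$, because $d(T_aS_gx,S_aS_gx)<\delta$ for $a\in A$. So it is $\rho$-traced by some $y$, and $(x,y)\in R$ since $\rho\le\varepsilon$. If also $(x,z)\in R$, then for all $g$,
$$d(T_gy,T_gz)\le d(T_gy,S_gx)+d(S_gx,T_gz)\le\rho+\varepsilon\le\eta .$$
Hence $z=y$, and the claim follows.

We now read the conclusions off $R$.

- *$f$ satisfies (1).* By invariance $(S_hx,T_hf(x))\in R$, that is, $f(S_hx)=T_hf(x)$. Taking $g=e$ in the definition of $R$ gives $d(x,f(x))\le\varepsilon$.
- *$f$ is continuous.* For closed $C\subset X$, the set $f^{-1}(C)$ is the first projection of the compact set $R\cap(X\times C)$, so it is closed.
- *$f$ is unique.* If a map $f'$ satisfies (1), then $d(S_gx,T_gf'(x))=d(S_gx,f'(S_gx))\le\varepsilon$ for all $g$ and $x$. So $(x,f'(x))\in R$, that is, $f'(x)=f(x)$.
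- *$f$ is injective if $\eta_S\ge2\varepsilon$.* If $(x,y)$ and $(x',y)$ lie in $R$, then $d(S_gx,S_gx')\le2\varepsilon\le\eta_S$ for all $g$, so $x=x'$.

Topological stability follows, since it suffices to verify it for $\varepsilon<\eta$. ∎

## 4. Comparison

The table counts the steps in each complete proof, including the proofs of its lemmas. Independence of the generating set is not counted in any column.

| | [CL] | [CCP] | Section 3 |
|---|---|---|---|
| Auxiliary lemmas | 2 | 2 | 0 |
| Steps using expansiveness of $T$ | 4 | 3 | 1 |
| Triangle-inequality or entourage estimates | 4 | 3 | 2 |
| Uniform expansivity | used | used | not used |
| Uniform continuity of the $S_g$ | used | used | not used |
| Subsequences or nets | used | used | not used |
| Uniqueness of $f$ | proved for $\varepsilon<\eta/3$ | not stated | proved for $\varepsilon<\eta$ |

The omitted work has not been moved into a citation. The only compactness facts used in Section 3 are that a subset of a compact metric space is closed exactly when it is compact, and that continuous images of compact sets are compact.

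The range $\varepsilon<\eta$ cannot be enlarged to $\varepsilon<c\eta$ for any $c>1$. Let $G$ act trivially on two points at distance $1$. Every $\eta<1$ is an expansive constant, and POTP holds because $1$-pseudo-orbits are constant. For $S=T$ and $\varepsilon=1$, both the identity and the transposition satisfy (1).

## 5. The same proof for monoids and compact Hausdorff spaces

This section is not needed for Theorem 1. It shows that the simplification persists in the generality of [CCP, Theorem 1.1]. Treating $S$ as one more coordinate of $R$ also gives continuous dependence of $f$ on $S$.

Let $M$ be a monoid and $X$ a compact Hausdorff space. An *entourage* is a neighbourhood of the diagonal in $X\times X$. Actions of $M$ are by continuous maps, with the identity element acting as the identity. The set of actions carries the topology of uniform convergence of each map $S_g$.

An action $T$ is *$E$-expansive*, for an entourage $E$, if $(T_gy,T_gz)\in E$ for all $g\in M$ implies $y=z$. It has *POTP* if for each entourage $V$ there are a finite $K\subset M$ and an entourage $W$ with the following property: whenever $(T_kx_g,x_{kg})\in W$ for all $k\in K$ and $g\in M$, some $y$ satisfies $(T_gy,x_g)\in V$ for all $g\in M$.

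**Theorem 2.** *Let $T$ be $E$-expansive with POTP, and let $V$ be a closed symmetric entourage with $V\circ V\subset E$. Then $T$ has a neighbourhood $\mathcal N$ such that each $S\in\mathcal N$ admits exactly one map $f_S:X\to X$ with graph in $V$ and with $T_gf_S=f_SS_g$ for all $g\in M$. The map $(S,x)\mapsto f_S(x)$ is continuous on $\mathcal N\times X$. If $S$ is $(V\circ V)$-expansive, then $f_S$ is injective.*

Every entourage contains such a $V$, so $T$ is topologically stable in the sense of [CCP].

*Proof.* Take $K,W$ corresponding to $V$ in the definition of POTP, and put
$$\mathcal N=\{S:\ (T_kx,S_kx)\in W\text{ for all }k\in K,\ x\in X\},$$
$$R=\{(S,x,y)\in\mathcal N\times X\times X:\ (S_gx,T_gy)\in V\text{ for all }g\in M\}.$$
For each $(S,x)\in\mathcal N\times X$, POTP applied to $(S_gx)_g$ gives $y$ with $(S,x,y)\in R$. If $z$ is another such point, then $(T_gy,T_gz)\in V\circ V\subset E$ for all $g$, so $z=y$. Thus $R$ is the graph of a map $\Phi(S,x)=f_S(x)$.

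The set $R$ is closed in $\mathcal N\times X\times X$, because each evaluation $(S,x)\mapsto S_gx$ is continuous. For closed $C\subset X$, the set $\Phi^{-1}(C)$ is the projection of $R\cap(\mathcal N\times X\times C)$ to $\mathcal N\times X$. Projection along a compact factor is a closed map, so $\Phi$ is continuous.

If $(S,x,y)\in R$, then $(x,y)\in V$ and $(S,S_hx,T_hy)\in R$ for all $h$. So $f_S$ has graph in $V$ and is equivariant. Any equivariant $f'$ with graph in $V$ satisfies $(S_gx,T_gf'(x))=(S_gx,f'(S_gx))\in V$ for all $g$, so $f'=f_S$. Finally, $f_S(x)=f_S(x')$ gives $(S_gx,S_gx')\in V\circ V$ for all $g$, which proves the last assertion. ∎

## Appendix: POTP does not depend on the generating set

We return to the setting of Section 1. Call $h\in G$ *good* if for every $\alpha>0$ there is $\delta>0$ such that every $\delta$-pseudo-orbit with respect to $A$ satisfies $d(T_hx_g,x_{hg})<\alpha$ for all $g$. The identity and the elements of $A$ are good. We have
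$$d(T_{hk}x_g,x_{hkg})\le d\big(T_h(T_kx_g),T_hx_{kg}\big)+d(T_hx_{kg},x_{hkg}),$$
$$d(T_{h^{-1}}x_g,x_{h^{-1}g})=d\big(T_{h^{-1}}x_g,\,T_{h^{-1}}(T_hx_{h^{-1}g})\big).$$
Since $T_h$ and $T_{h^{-1}}$ are uniformly continuous, products and inverses of good elements are good. Hence every element of $G$ is good.

So for any finite generating set $B$ and any $\alpha>0$, there is $\delta>0$ such that every $\delta$-pseudo-orbit with respect to $A$ is an $\alpha$-pseudo-orbit with respect to $B$. Therefore POTP with respect to $B$ implies POTP with respect to $A$. ∎
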